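\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[mathscr]{eucal}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Z}{\mathscr Z}
\newcommand{\U}{\mathscr U}
\newcommand{\V}{\mathscr V}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\J}{\mathscr J}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fc}{\mathbb F_{\mathrm c}}
\newcommand{\Coz}{\mathrm{Coz}}
\newcommand{\Fgt}{\mathrm{Fgt}}
\newcommand{\D}{\mathbf D}
\newcommand{\Dqc}{\D^+_{\mathrm{qc}}}
\newcommand{\Dqct}{\D^+_{\mathrm{qct}}}
\newcommand{\RG}{\mathbf R\varGamma}
\newcommand{\E}{\mathsf E}
\newcommand{\m}{\mathfrak m}
\newcommand{\bt}{\mathbf t}
\newcommand{\cl}[1]{\langle #1\rangle}
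\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\theenumi}{\roman{enumi}}

\title[The Cousin-complex pseudofunctor]
{A short construction of the Cousin-complex pseudofunctor on formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lipman, Nayak and Sastry showed that Huang's pseudofunctor on
zero-dimensional modules lifts canonically to a pseudofunctor $(-)^\sharp$ on
Cousin complexes over formal schemes. We give a short proof of their theorem,
with the same hypotheses and the same signs. The problem is to show that
certain maps, defined point by point, commute with differentials. We obtain
each of them by applying the Cousin functor to a derived-category morphism. To
recognize the result, we represent local cohomology classes by cocycles in
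arbitrary complexes with torsion cohomology. Each verification then amounts to
following one decomposable tensor, and no differential has to be computed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}
The pseudofunctor $(-)^!$ of Grothendieck duality takes values in derived
categories. Cousin complexes support a parallel theory whose objects are actual
complexes, assembled from modules attached to the points of a space. Huang
\cite{Hu} built this theory at a single point, that is, over complete local
rings. Lipman, Nayak and Sastry \cite{LNS} proved that on formal schemes
Huang's modules can be joined by differentials in a way that respects
composition of maps, and Sastry \cite{Sa} related the resulting pseudofunctor
to $(-)^!$. Our aim is a simpler proof of the Main Theorem of \cite{LNS}.

The substance of that theorem is that three of Huang's isomorphisms commute
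with differentials. They belong to a composite of smooth maps, to the base
change of a smooth map by a closed immersion, and to a section of a smooth
map. In \cite{LNS} the first is treated by following Suominen's equivalence
through a long series of diagrams of derived functors, truncations and
translations (\S\S3.3, 4.4, 5.2--5.4). The second needs further diagrams
(\S6.2). The third rests on a calculation of the differential along
``lateral'' specializations (\S7). The results are then matched with Huang's
maps (\S8.3).

Here all three follow from one criterion, Proposition~\ref{criterion}. What
makes the criterion easy to apply is a way of naming local cohomology classes.
A class of $F$ is named by a cocycle in \emph{any} complex with torsion
cohomology that maps to $F$. A derived-category morphism acts on such a name by
composition, and names can be tensored together. So we never choose compatible
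resolutions, and we need no functorial isomorphism between a Cohen--Macaulay
complex and its Cousin complex.

Several ingredients come from earlier work. Pasting smooth maps with closed
immersions goes back to \cite[Chaps.~III, VI]{RD}; see \cite{Na} for an abstract
theory of pasting. The relations we paste are those of \cite[\S8.3]{LNS}. We
compare two embeddings through their product, as in the precursor
\cite[\S5]{LS}, which treats ordinary schemes. The idea of obtaining a map of
Cousin complexes from a morphism built out of Koszul complexes, used in
\S\ref{s:section}, is Yekutieli's \cite{Ye}; he applied it to residue complexes
over a regular base. Lemma~\ref{cm} is a weak form of Suominen's theorem
\cite[Thm.~3.9]{Su}. We prove it by Deligne's d\'ecalage \cite[\S1.3]{De}, or
equivalently by truncation for Beilinson's t-structure \cite[Appendix]{Be}; this
view of Cousin complexes appears in \cite{DFJ}.

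Like \cite{LNS}, we take as known Huang's theorem, which is needed to state the
result, and standard facts about formal schemes and local cohomology. These are
stated below. References to \cite{LNS} in what follows serve only to match
definitions.

\subsection{Terminology and the two basic examples}\label{s:terms}
An object of the category $\Fc$ is a noetherian universally catenary formal
scheme $\X$ with a \emph{codimension function} $\Delta\colon\X\to\mathbb Z$,
that is, a function which increases by $1$ along each immediate
specialization. A morphism $f\colon\X\to\Y$ is a map which is \emph{essentially
of pseudo-finite type} (essentially of finite type modulo ideals of definition)
and satisfies
\[
\Delta(f(x))-\Delta(x)=\operatorname{tr.deg}_{k(f(x))}k(x)\qquad(x\in\X).
\]
It is \emph{smooth} if it is also formally smooth.

Write $(\cO_x,\m_x)$ for the local ring at $x$. An $\cO_x$-module $N$ is
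\emph{zero-dimensional} if it is $\m_x$-torsion; it is then a module over the
completion $\widehat\cO_x$. Let $\iota_xN$ be the sheaf with value $N$ on open
sets containing $x$ and $0$ on the others. The category $\Coz(\X)$ of
quasi-coherent torsion \emph{Cousin complexes} consists of the
$\cO_\X$-complexes $M$ with
\[
M^p=\bigoplus_{\Delta(x)=p}\iota_xM(x),\qquad M(x)\text{ zero-dimensional}.
\]
These are flasque and bounded below. Forgetting the differential gives a functor
$\Fgt$ to the category $\Coz^0(\X)$ of graded modules of this form. A morphism in
$\Coz^0(\X)$, or \emph{graded map}, is just a family of $\cO_x$-linear maps
$M(x)\to M'(x)$.

There are two basic ways to pull back a Cousin complex.

(i) Let $f\colon\X\to\Y$ be smooth. Let $d$ be the rank of the module
$\widehat\Omega^1_f$ of continuous differentials and $\omega_f$ its $d$-th
exterior power. Put
\[
f^\diamond F:=f^*F\otimes\omega_f[d],\qquad \E:=E_\Delta\RG'_\X,
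\]
where $\varGamma'_\X$ takes the sections locally killed by an ideal of
definition, and $E_\Delta$ is the Cousin functor (see \S\ref{s:cousin}). Then
$M\mapsto\E(f^\diamond M)$ takes $\Coz(\Y)$ to $\Coz(\X)$.

(ii) Let $i\colon\X\to\Y$ be a closed immersion. Put
$i^\flat M:=i^{-1}\mathcal Hom(i_*\cO_\X,M)$, so that $i_*i^\flat M$ is the
subcomplex of $M$ killed by the ideal of $\X$. As this ideal is coherent,
$i^\flat M$ lies in $\Coz(\X)$, with
$(i^\flat M)(x)=\Hom_{\cO_{i(x)}}(\cO_x,M(i(x)))$.

\subsection{Outline of the construction}\label{s:outline}
A contravariant \emph{pseudofunctor} consists of categories $\X^\#$, functors
$f^\#$, and isomorphisms $C_{f,g}\colon f^\#g^\#\iso(gf)^\#$ and
$\delta\colon1^\#\iso\mathrm{id}$. The maps $C$ are required to be associative,
with $C_{1,f}=\delta f^\#$ and $C_{f,1}=f^\#\delta$.

\smallskip
\textbf{(A)} Huang's covariant pseudofunctor $(-)_\sharp$, recalled in
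\S\ref{s:huang}, applies to the maps
$\widehat f_x\colon\widehat\cO_{f(x)}\to\widehat\cO_x$. Using it at every point
gives a $\Coz^0$-valued pseudofunctor $(-)^\natural$ on $\Fc$, with
\[
(f^\natural M)(x):=(\widehat f_x)_\sharp\,M(f(x)).
\]
From now on $C$ and $\delta$ denote its structure maps.

\smallskip
\textbf{(B)} For smooth $f$ there is a natural graded isomorphism, defined in
\S\ref{s:lambda},
\begin{equation}\label{e:lambda}
\lambda_f\colon f^\natural M\iso\E(f^\diamond M).
\end{equation}
We write $f^\dagger M$ for $f^\natural M$ with the differential transported by
$\lambda_f$. For a closed immersion $i$, Huang's description of $(-)_\sharp$ on
surjections gives a graded isomorphism
\begin{equation}\label{e:flat}
i^\natural M\iso i^\flat M,
\end{equation}
which we treat as an identification.

\begin{main}[{\cite[\S1.3]{LNS}}]
There is exactly one $\Coz$-valued pseudofunctor $(-)^\sharp$ on $\Fc$ with the
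following properties.
\begin{enumerate}
\item It lifts $(-)^\natural$. That is,
$\Fgt\circ f^\sharp=f^\natural\circ\Fgt$ for all $f$, and $\Fgt$ takes the
structure maps of $(-)^\sharp$ to $C$ and $\delta$.
\item For smooth maps \eqref{e:lambda}, and for closed immersions
\eqref{e:flat}, is an isomorphism of complexes when its source is given the
differential of $(-)^\sharp$.
\item For the inclusion $u\colon\U\to\X$ of an open subset and $M\in\Coz(\X)$,
one has $u^\sharp M=(1_\X^\sharp M)|_\U$.
\end{enumerate}
\end{main}

Uniqueness is seen as in \cite{LNS}. Given $f\colon\X\to\Y$ and $u$ as in (iii),
the maps $C_{u,f}$ and $C_{1,f}|_\U$ are isomorphisms of complexes with the same
source and the same underlying graded map. Hence
$(fu)^\sharp M=(f^\sharp M)|_\U$. For small $\U$ we have $fu=hi$ with $h$ smooth
and $i$ a closed immersion (Lemma~\ref{factor}), and then (ii) and $C_{i,h}$
determine the differential.

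\smallskip
\textbf{(C)} For existence, we prove the three compatibilities in
Propositions~\ref{compose}, \ref{basechange} and~\ref{section}, and paste them in
\S\ref{s:main}.

\subsection{Conventions}
\begin{enumerate}
\item Differentials raise degree, and
$\partial(a\otimes b)=\partial a\otimes b+(-1)^{|a|}a\otimes\partial b$.
Interchanging factors multiplies $a\otimes b$ by $(-1)^{|a||b|}$. The
identification $H^n(F[k])=H^{n+k}F$ carries no sign, and likewise for local
cohomology.
\item For $\bt=(t_1,\dots,t_r)$ in a ring $B$, the Koszul complex $K(\bt)$ is the
tensor product of the complexes $B\xrightarrow{t_k}B$ placed in degrees $0,1$.
Its standard generator in degree $r$ is $e_\bt$, and its projection to
$K^0(\bt)=B$ is $\epsilon$. We write it on the \emph{right}, so that
$F[k]\otimes K(\bt)=(F\otimes K(\bt))[k]$ with no sign.
\item The relative dimension $d$ of a smooth map is locally constant. Our
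assertions being local, we treat it as constant.
\item $\Dqc(\X)$ and $\Dqct(\X)$ are the bounded-below derived categories with
quasi-coherent, respectively quasi-coherent torsion, cohomology.
\end{enumerate}

\section{Preliminaries on maps of formal schemes}

We collect the standard facts about smooth maps that will be used.

\subsection{Smooth maps}\label{s:smooth}
By the dimension formula \cite[IV, \S5.6]{EGA4}, a noetherian formal scheme
essentially of pseudo-finite type over an object of $\Fc$ becomes an object of
$\Fc$ over it in just one way. Fiber products exist in $\Fc$ and are those of
formal schemes \cite[10.6.4, \S10.7]{EGA1}. Smooth maps include open immersions
and are stable under composition and base change.

Let $f\colon\X\to\Y$ be smooth, $x\in\X$ and $y=f(x)$. The following hold by
\cite[$0_{\mathrm{IV}}$, \S\S19.3, 19.6, 19.7, 20.4, 20.7]{EGA4} and
\cite[Lemma~3.9]{Hu}.
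\begin{enumerate}
\item The map $\widehat f_x$ is formally smooth. The map $\cO_y\to\cO_x$ is flat,
and its fiber ring $\cO_x/\m_y\cO_x$ is regular of dimension
$\Delta(x)-\Delta(y)+d$.
\item The module $\widehat\Omega^1_f$ is locally free of finite rank. It commutes
with base change and with passage to $\widehat f_x$. For smooth
$g\colon\Y\to\Z$, the exterior product is an isomorphism
$f^*\omega_g\otimes\omega_f\iso\omega_{gf}$.
\end{enumerate}

\subsection{Factorizations}
A \emph{factorization} of $f$ is an expression $f=hi$ with $i$ a closed
immersion and $h$ smooth.

\begin{lem}\label{factor}
Every map $f\colon\X\to\Y$ in $\Fc$ has a factorization locally on $\X$.
\end{lem}

\begin{proof}
Locally $f$ is $\Spf B\to\Spf A$, where $B$ has an ideal of definition
$\mathfrak b$ with $B/\mathfrak b$ a localization of a finitely generated
$A$-algebra. Map a polynomial ring over $A$ to $B$ by sending the variables to
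lifts of the algebra generators and to generators of $\mathfrak b$. Invert all
polynomials that become units in $B$, and call the result $R$. Then
$R\to B/\mathfrak b$ is onto, and its kernel $I$ satisfies $IB=\mathfrak b$. So
the $I$-adic completion of $R$ maps adically onto $B$ \cite[Thm.~8.4]{Ma}. It is
formally smooth over $A$ by \cite[$0_{\mathrm{IV}}$, \S19.3]{EGA4}.
\end{proof}

\section{Local cohomology and the Cousin functor}

In \S\ref{s:tests} we introduce our notation for local cohomology classes. In
\S\ref{s:cousin} we apply it to the Cousin functor, and in \S\ref{s:cm} we prove
the one fact needed about Cohen--Macaulay complexes.

\subsection{Tests}\label{s:tests}
Let $(B,\m)$ be a noetherian local ring and $F$ a $B$-complex. A \emph{test} of
$F$ is a morphism $a\colon T\to F$ in $\D(B)$ such that $T$ has $\m$-torsion
cohomology. The natural map $\RG_\m F\to F$ is a test through which every test
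factors uniquely \cite[\S3.2]{Li}. We call a test with this property
\emph{universal}. Thus $a$ is universal exactly when $\RG_\m(a)$ is an
isomorphism.

Through this factorization, a cocycle or cohomology class $z$ of $T$ of degree
$n$ determines an element
\[
\cl z=\cl z_a\in H^n_\m F.
\]
For $\D(B)$-morphisms $u\colon F\to F'$ and $b\colon T'\to T$, where $T'$ has
$\m$-torsion cohomology, uniqueness gives
\begin{equation}\label{e:rules}
H^n_\m(u)\cl z_a=\cl z_{ua},\qquad \cl{z'}_{ab}=\cl{bz'}_a .
\end{equation}
Translation, extension of scalars to $\widehat B$, and restriction of scalars
along a surjection of local rings all preserve tests and universal tests. So
the corresponding identifications of local cohomology preserve the classes
$\cl z$.

Call a $B$-module \emph{negligible} if it is a direct sum of modules on each of
which some element of $\m$ acts bijectively. A bounded-below complex of
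negligible modules is killed by $\RG_\m$.

\subsection{The Cousin functor}\label{s:cousin}
We use three facts about $F\in\Dqc(\X)$.
\begin{enumerate}
\item $\RG'_\X F$ lies in $\Dqct(\X)$, and $\RG'_\X F\to F$ is an isomorphism if
$F\in\Dqct(\X)$ \cite[Prop.~5.2.1]{AJL2}.
\item Locally, $\RG'_\X F\cong F\otimes\varinjlim_\nu K(a_1^\nu,\dots,a_n^\nu)$
over $F$, where the $a_k$ generate an ideal of definition
(\cite[Lemma~3.1.1]{AJL1}, \cite[\S4]{Ye}).
\item Each object of $\Dqct(\X)$ is isomorphic to a bounded-below complex of
direct sums of sheaves $\iota_zN$ with $N$ zero-dimensional; in fact $N$ can be
the injective hull of $k(z)$ \cite[\S4, especially Thm.~4.8]{Ye}.
\end{enumerate}

Represent $\RG'_\X F$ by a bounded-below complex $I$ of flasque modules. Let
$I_p\subset I$ consist of the sections supported in $\{\Delta\ge p\}$, and let
$\varGamma_xI\subset I_x$ consist of the germs supported in $\overline{\{x\}}$.
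By definition $\E(F)^p=H^p(I_p/I_{p+1})$, with the connecting maps as
differentials. This is functorial on $\Dqc(\X)$ and commutes with restriction to
open sets. One has \cite[Chap.~IV, \S1]{RD}
\begin{equation}\label{e:gr}
H^n(I_p/I_{p+1})=\bigoplus_{\Delta(x)=p}\iota_xH^n(\varGamma_xI).
\end{equation}

\begin{lem}\label{stalk}
The natural map $\varGamma_xI\to F_x$ is a universal test.
\end{lem}

\begin{proof}
By (ii), the cone of $I_x\to F_x$ is isomorphic to a bounded-below complex of
negligible modules. By (i) we may choose $I$ as in (iii). Then $\varGamma_xI$
consists of the summands of $I_x$ with $z=x$, and so is $\m_x$-torsion. The other
summands come from proper generizations $z$ of $x$. They are negligible, since
some element of $\m_x$ is a unit at $z$. Hence $\RG_{\m_x}$ inverts both maps
$\varGamma_xI\to I_x\to F_x$.
\end{proof}

It follows that $\E(F)\in\Coz(\X)$ and that, naturally in $F$,
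\begin{equation}\label{e:stalk}
\E(F)(x)=H^{\Delta(x)}_{\m_x}F_x .
\end{equation}
Only one isomorphism $\varGamma_xI\cong\RG_{\m_x}F_x$ is compatible with the maps
to $F_x$, so \eqref{e:stalk} is the identification made in \cite[\S3.2]{LNS}.

For $M\in\Coz(\X)$ we can take $I=M$, and then $I_p$ is the part of $M$ in
degrees $\ge p$. Thus $\E(M)=M$, naturally in $M$. Under \eqref{e:stalk}, an
element $m\in M(x)$ is the class $\cl m$ for the test
$M(x)[-\Delta(x)]\hookrightarrow M_x$. The cokernel of this inclusion consists of
negligible modules.

\subsection{Cohen--Macaulay complexes}\label{s:cm}

\begin{lem}\label{cm}
Let $F\in\Dqc(\X)$ satisfy $H^n_{\m_x}F_x=0$ whenever $n\ne\Delta(x)$. Then there
is a $\D(\X)$-morphism $\sigma\colon\E(F)\to F$ with $\E(\sigma)=1$.
\end{lem}

\begin{proof}
Define a subcomplex $D\subset I$ by
$D^n:=\{a\in I^n_n\mid\partial a\in I^{n+1}_{n+1}\}$. Sending $a$ to its class in
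$H^n(I_n/I_{n+1})$ is a map of complexes $D\to\E(F)$. Filter $D$ by the
$D\cap I_p$, and $\E(F)$ by its parts in degrees $\ge p$. On the $p$-th graded
pieces, the maps $I\leftarrow D\to\E(F)$ become the truncation maps
\[
I_p/I_{p+1}\longleftarrow\tau_{\le p}(I_p/I_{p+1})
\longrightarrow H^p(I_p/I_{p+1})[-p].
\]
These are quasi-isomorphisms, by the hypothesis, \eqref{e:gr} and
Lemma~\ref{stalk}. On stalks at $x$ the three filtrations are finite: the $p$-th
step is everything for $p\le\min\Delta$ and zero for $p>\Delta(x)$. So
$I\leftarrow D\to\E(F)$ are quasi-isomorphisms.

We obtain a morphism $\sigma_0\colon\E(F)\cong\RG'_\X F\to F$ such that
$\E(\sigma_0)$ is an automorphism of the complex $\E(F)$. Take
$\sigma:=\sigma_0\circ\E(\sigma_0)^{-1}$.
\end{proof}

\section{Fractions and Huang's pseudofunctor}

This section states Huang's theorem in the notation of \S\ref{s:tests}.

\subsection{Fractions}\label{s:fractions}
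Let $A\to B$ be a flat local homomorphism of noetherian local rings whose fiber
ring is regular of dimension $r$. A \emph{parameter sequence} is a sequence
$\bt=(t_1,\dots,t_r)$ in $\m_B$ which gives a system of parameters of the fiber
ring. Let $N$ be a zero-dimensional $A$-module and $\omega$ a free $B$-module of
rank one. The cohomology of $N\otimes_A\omega\otimes_BK(\bt)$ is $\m_A$-torsion
and killed by $\bt$, so $1\otimes\epsilon$ is a test of $N\otimes_A\omega$. Define
the \emph{fraction}
\[
[n\otimes w;\bt]:=\cl{n\otimes w\otimes e_\bt}\in H^r_{\m_B}(N\otimes_A\omega)
\qquad(n\in N,\ w\in\omega).
\]
Fractions generate this group, since local cohomology is the direct limit of
Koszul cohomology. Moreover
\begin{equation}\label{e:vanish}
H^k_{\m_B}(N\otimes_A\omega)=0\qquad(k\ne r).
\end{equation}
Indeed, direct limits and flatness reduce this to $N=A/\m_A$, where it holds
because the fiber ring is regular.

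\begin{rem}\label{cech}
The fractions of \cite{LNS} are defined by \v Cech cocycles, and are $(-1)^r$
times ours. To check this for $r>0$, put $G=N\otimes_A\omega$ and
$T=G\otimes K(\bt)$. Let $I$ be a minimal injective resolution of $G$. Then
$\bar I:=I/\varGamma_{\m_B}I$ is its complex of sections over
$\Spec B\setminus V(\bt)$. Passing through the \v Cech complex gives maps
$\alpha\colon T^{k}\to\bar I^{k-1}$ for $k>0$, which commute with $\partial$ and
satisfy $\alpha(\partial g)=\bar g$ for $g\in G$. The \v Cech fraction of
$c\in T^r$ is the class of $\partial b$, where $b\in I^{r-1}$ lifts $\alpha c$.

Put $P^k=I^k\oplus\bar I^{k-1}$, with
$\partial(a,a')=(\partial a,\bar a-\partial a')$. The inclusion
$\varGamma_{\m_B}I\to P$ is a quasi-isomorphism, so $P\to I$ is a universal test.
Our test lifts to $P$ by $g\mapsto(g,0)$ in degree $0$ and
$c\mapsto(0,(-1)^{k-1}\alpha c)$ in degree $k>0$. Since $(0,\alpha c)$ is
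cohomologous to $(-\partial b,0)$, the claim follows.
\end{rem}

\subsection{Huang's pseudofunctor}\label{s:huang}
Consider complete noetherian local rings, and local homomorphisms with finitely
generated residue field extension. For a formally smooth such map $\phi$, let
$\omega_\phi$ be the top exterior power of its module of continuous
differentials.

\begin{thm}[Huang]\label{huang}
On this category there is a covariant pseudofunctor $(-)_\sharp$ with values in
zero-dimensional modules. For $\phi\colon R\to S$ it comes with natural
identifications
\[
\phi_\sharp N=H^r_{\m_S}(N\otimes_R\omega_\phi),\qquad\text{respectively}\qquad
\phi_\sharp N=\Hom_R(S,N)\subset N,
\]
when $\phi$ is formally smooth with fiber dimension $r$, respectively
surjective. In these terms its structure maps satisfy the following.
\begin{enumerate}
\item[(H1)] Let $R\to S\to S'$ be formally smooth maps, $\tau'$ the residual
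transcendence degree of the first, and $r$ the fiber dimension of the second.
The comparison map is
\[
\bigl[[n\otimes v;\bt']\otimes w;\bt\bigr]\longmapsto
(-1)^{\tau'r}\,[n\otimes(v\wedge w);\bt',\bt].
\]
\item[(H2)] For surjections, the comparison and unit maps are identity maps of
submodules of $N$.
\item[(H3)] Let $\phi\colon R\to S$ be formally smooth and
$\bar\phi\colon\bar R\to\bar S$ its reduction modulo a proper ideal of $R$. The
comparison isomorphism
$\bar\phi_\sharp\Hom_R(\bar R,N)\iso\Hom_S(\bar S,\phi_\sharp N)$ is
$[n\otimes\bar w;\bar\bt]\mapsto[n\otimes w;\bt]$.
\item[(H4)] Let $\phi\colon R\to S$ be formally smooth with fiber dimension $r$,
and let $\pi\colon S\to R$ satisfy $\pi\phi=1$ and $\ker\pi=(t_1,\dots,t_r)$. The
inverse of $\pi_\sharp\phi_\sharp N\iso1_\sharp N\iso N$ is
$n\mapsto(-1)^r[n\otimes d\bt;\bt]$, where $d\bt:=dt_1\wedge\dots\wedge dt_r$.
\end{enumerate}
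\end{thm}

This is \cite[Thm.~6.12, with 3.6, 4.4, 6.5 and 6.10]{Hu}, in the normalization of
\cite[\S4.3]{LNS}. The translation is as follows. Let $r',\tau'$ and $r,\tau$ be
the fiber dimensions and residual transcendence degrees of two successive maps.
Huang writes forms to the left of $N$, and his version of (H1) has the sign
$(-1)^{r'\tau}$, the numerator $(w\wedge v)\otimes n$ and the denominator
$\bt,\bt'$. The normalization multiplies every comparison map by
$(-1)^{\tau'\tau}$, which preserves associativity and does not affect
(H2)--(H4). After reordering, the exponent in (H1) is
\[
r'\tau+\tau'\tau+r'r+(r'+\tau')(r+\tau)\equiv\tau'r\pmod2 .
\]
The sign of Remark~\ref{cech} cancels in (H1) and (H3), and gives the factor
$(-1)^r$ in (H4).

\section{Smooth maps}

In \S\ref{s:lambda} we define $\lambda_f$ and give the criterion for a graded
map to commute with differentials. In \S\ref{s:compose} we apply it to
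composition.

For a smooth map $f\colon\X\to\Y$ of relative dimension $d$ and a point $x\in\X$
we use the notation
\begin{gather*}
y=f(x),\qquad A=\cO_y,\qquad B=\cO_x,\qquad\omega=\omega_{f,x},\\
p=\Delta(x),\qquad q=\Delta(y),\qquad r=p-q+d.
\end{gather*}
By \S\ref{s:smooth}, the map $A\to B$ is as in \S\ref{s:fractions}. In particular
$f^\diamond$ is exact and takes $\Dqc(\Y)$ to $\Dqc(\X)$, with
$(f^\diamond F)_x=F_y\otimes_A\omega[d]$.

\subsection{A criterion}\label{s:lambda}
Let $M\in\Coz(\Y)$. Theorem~\ref{huang} and completion identify
$(f^\natural M)(x)$ with $H^r_{\m_x}(M(y)\otimes_A\omega)$. Consider the maps
\begin{equation}\label{e:def}
(M(y)\otimes_A\omega)[d-q]\xrightarrow{(-1)^{qd}}M(y)[-q]\otimes_A\omega[d]
\hookrightarrow(f^\diamond M)_x .
\end{equation}
The cokernel consists of negligible $B$-modules, because $A\to B$ is local. So
\eqref{e:def} induces isomorphisms on local cohomology. Following
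\cite[\S\S5.1, 8.1]{LNS}, define $\lambda_f$ at $x$ to be $(-1)^{(p+d)q+p}$ times
the map induced on $H^p_{\m_x}$. In our notation this reads
\begin{equation}\label{e:formula}
\lambda_f\,[m\otimes w;\bt]=(-1)^{pq+p}\,\cl{m\otimes w\otimes e_\bt},
\end{equation}
the test on the right being
$M(y)[-q]\otimes_A\omega[d]\otimes_BK(\bt)\to(f^\diamond M)_x$.

\begin{prop}\label{criterion}
Let $M\in\Coz(\Y)$ and $N\in\Coz(\X)$.
\begin{enumerate}
\item A graded map $\varphi\colon N\to f^\dagger M$ is a map of complexes if there
is a $\D(\X)$-morphism $u\colon N\to f^\diamond M$ with
$\E(u)=\lambda_f\varphi$.
\item There is a $\D(\X)$-morphism $\rho_f\colon f^\dagger M\to f^\diamond M$ with
$\E(\rho_f)=\lambda_f$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Both $\E(u)$ and $\lambda_f^{-1}$ are maps of complexes.

(ii) By \eqref{e:vanish} and \eqref{e:def}, Lemma~\ref{cm} applies to
$f^\diamond M$. Take $\rho_f:=\sigma\lambda_f$.
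\end{proof}

Any choice of $\rho_f$ will serve below.

\subsection{Composition}\label{s:compose}
The following construction is the cup product with supports.

\begin{lem}\label{product}
Fix $w\in\omega$ and a parameter sequence $\bt$ for $A\to B$. For $F\in\Dqc(\Y)$
there is an additive map, natural in $F$,
\[
\kappa\colon\E(F)(y)\to\E(f^\diamond F)(x),
\]
such that $\kappa\cl z_a=\cl{z\otimes w\otimes e_\bt}_{a\otimes1\otimes\epsilon}$
for every test $a\colon T\to F_y$ and $z\in H^qT$.
\end{lem}

\begin{proof}
The complex $L=\omega[d]\otimes_BK(\bt)$ is bounded, with $A$-flat terms, and
$w\otimes e_\bt$ is a cocycle of degree $p-q$. So $z\mapsto z\otimes w\otimes e_\bt$
is a map $H^qT\to H^p(T\otimes_AL)$, natural in $T\in\D(A)$. If $T$ has
$\m_A$-torsion cohomology, then so has $T\otimes_AL$, whose cohomology is also
killed by $\bt$. Thus $a\otimes1\otimes\epsilon$ is a test of $(f^\diamond F)_x$.

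Define $\kappa$ by the stated formula for a universal test. Every other test
factors through that one, so the formula holds in general by the second rule
in \eqref{e:rules}. Naturality follows from the first rule.
\end{proof}

\begin{prop}\label{compose}
For smooth maps $\X\xrightarrow{f}\Y\xrightarrow{g}\Z$ and $M\in\Coz(\Z)$, the map
$C_{f,g}\colon f^\dagger g^\dagger M\to(gf)^\dagger M$ is a map of complexes.
\end{prop}

\begin{proof}
Let $g$ have relative dimension $d'$. Let $u$ be the composite
\[
f^\dagger g^\dagger M\xrightarrow{\ \rho_f\ }f^\diamond g^\dagger M
\xrightarrow{f^\diamond\rho_g}f^\diamond g^\diamond M
\xrightarrow{\ \mu\ }(gf)^\diamond M,
\]
where $\mu$ is induced by the map
$f^*\omega_g[d']\otimes\omega_f[d]\to\omega_{gf}[d'+d]$ sending $v\otimes w$ to
$(-1)^{dd'}v\wedge w$. By Proposition~\ref{criterion}(i) it suffices to show that
$\E(u)=\lambda_{gf}C_{f,g}$ at each $x\in\X$.

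Put $l=\Delta(g(y))$ and $r'=q-l+d'$. The group $(f^\dagger g^\dagger M)(x)$ is
generated by the elements $\xi=[n\otimes w;\bt]$ with $n=[m\otimes v;\bt']$, where
$\bt'$ has length $r'$. By \eqref{e:formula} and Lemma~\ref{product},
\begin{align*}
\E(\rho_f)\,\xi&=(-1)^{pq+p}\,\kappa(n),\\
\E(f^\diamond\rho_g)\,\kappa(n)=\kappa(\lambda_gn)
&=(-1)^{ql+q}\,\cl{m\otimes v\otimes e_{\bt'}\otimes w\otimes e_\bt}.
\end{align*}
In the source of the last test, interchange the factors $K(\bt')$ and $\omega[d]$.
This introduces no sign on $K^0(\bt')$, so it commutes with $\epsilon$. It
multiplies our cocycle by $(-1)^{dr'}$. Since
$K(\bt')\otimes K(\bt)=K(\bt',\bt)$, the rules \eqref{e:rules} give
\[
\E(\mu)\cl{m\otimes v\otimes e_{\bt'}\otimes w\otimes e_\bt}
=(-1)^{d(q-l)}\,\cl{m\otimes(v\wedge w)\otimes e_{\bt',\bt}} .
\]
The sum of the three exponents is
\[
(pq+p)+(ql+q)+d(q-l)\equiv(pl+p)+(l-q)\,r\pmod2 .
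\]
So by \eqref{e:formula} for $gf$,
\[
\E(u)\,\xi=(-1)^{(l-q)r}\,\lambda_{gf}[m\otimes(v\wedge w);\bt',\bt].
\]
As $l-q$ is the residual transcendence degree of $g$ at $y$, the right side is
$\lambda_{gf}C_{f,g}\,\xi$ by (H1).
\end{proof}

\section{Base change and sections}

We apply the criterion twice more. For a closed immersion $j$, the functor $j_*$
is exact and preserves Cousin complexes, and on stalks it is restriction of
scalars. The notation $A,B,p,q,d$ now refers to the smooth map $h$.

\subsection{Base change}
Consider a fiber square with $h$ smooth and $i$ a closed immersion:
\begin{equation}\label{e:square}
\begin{CD}
\X'@>j>>\X\\
@V{h'}VV @VVhV\\
\Y'@>i>>\Y .
\end{CD}
\end{equation}

\begin{prop}\label{basechange}
For $M\in\Coz(\Y)$, the map
$C_{j,h}^{-1}C_{h',i}\colon h'^\dagger i^\flat M\to j^\flat h^\dagger M$ is a map
of complexes.
\end{prop}

\begin{proof}
Put $N=i^\flat M$. It is enough to treat the graded map
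$\varphi\colon j_*h'^\dagger N\to h^\dagger M$ obtained by composing with the
inclusion $j_*j^\flat h^\dagger M\subset h^\dagger M$. By (H3), at a point of
$\X'$ it sends $[m\otimes\bar w;\bar\bt]$ to $[m\otimes w;\bt]$.

Since $\omega_{h'}=j^*\omega_h$, comparison of stalks gives
$j_*h'^\diamond N=h^\diamond i_*N$. Let $u$ be the composite
\[
j_*h'^\dagger N\xrightarrow{j_*\rho_{h'}}j_*h'^\diamond N=h^\diamond i_*N
\longrightarrow h^\diamond M .
\]
Restriction of scalars preserves the classes $\cl z$, and $p$, $q$, $d$ are the
same for $h'$ as for $h$. Hence \eqref{e:formula} gives
\[
\E(u)[m\otimes\bar w;\bar\bt]=(-1)^{pq+p}\cl{m\otimes w\otimes e_\bt}
=\lambda_h[m\otimes w;\bt].
\]
Thus $\E(u)=\lambda_h\varphi$, and Proposition~\ref{criterion}(i) applies.
\end{proof}

\subsection{Sections}\label{s:section}

\begin{prop}\label{section}
Let $h\colon\X\to\Y$ be smooth and $s\colon\Y\to\X$ a closed immersion with
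$hs=1$. For $M\in\Coz(\Y)$, the map
$\delta\,C_{s,h}\colon s^\flat h^\dagger M\to M$ is a map of complexes.
\end{prop}

\begin{proof}
It is enough to treat the graded map $\varphi\colon s_*M\to h^\dagger M$ given by
its inverse. The question is local near $s(\Y)$.

Let $\J$ be the ideal of $s$. At a point $x=s(y)$ we have $p=q$, so the fiber
ring of $A\to B$ is regular of dimension $d$. Its maximal ideal is
$\J_x/\m_A\J_x$, since $B=A\oplus\J_x$. By Nakayama's lemma $\J$ is generated by
$d$ sections $\bt$ on some neighborhood $\U$ of $x$. Replacing $\Y$ by
$s^{-1}\U$ and $\X$ by $\U\cap h^{-1}s^{-1}\U$, we may assume $\J=(\bt)$. Then at
every point of $s(\Y)$ the sequence $\bt$ is a regular system of parameters of
the fiber ring, hence a $B$-regular sequence \cite[Cor.\ to Thm.~22.5]{Ma}. By
(H4),
\[
\varphi(m)=(-1)^d[m\otimes d\bt;\bt]\qquad(m\in M(y)).
\]

Put $L=\cO_\X[d]\otimes K(\bt)$. By regularity, $1\otimes e_\bt\mapsto1$ defines a
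quasi-isomorphism $L\to s_*\cO_\Y$. On stalks, both sides are bounded complexes
of flat $A$-modules, so it stays a quasi-isomorphism after tensoring with
$h^*M$. We also have the map $L\to\omega_h[d]$ given by $\epsilon$ and
multiplication by $d\bt$. Together they yield
\[
s_*M\xleftarrow{\ \beta\ }h^*M\otimes L\xrightarrow{\ \gamma\ }h^\diamond M,
\]
with $\beta$ a quasi-isomorphism.

For $m\in M(y)$ let $\xi=\cl{m\otimes1\otimes e_\bt}$, formed with the test
$M(y)[-q]\otimes_AL_x\to M_y\otimes_AL_x$. By \eqref{e:rules} and
\eqref{e:formula}, and because $pq+p$ is even,
\[
\E(\beta)\,\xi=\cl m=m,\qquad
\E(\gamma)\,\xi=\cl{m\otimes d\bt\otimes e_\bt}=\lambda_h[m\otimes d\bt;\bt].
\]
So $u:=(-1)^d\gamma\beta^{-1}$ satisfies $\E(u)=\lambda_h\varphi$, and
Proposition~\ref{criterion}(i) applies.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

What remains is formal. We rewrite the preceding results as equations, show
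that the differential given by a factorization does not depend on the
factorization, and glue.

\subsection{Lifts}
A \emph{lift} of $f\colon\X\to\Y$ is a functor $\Phi\colon\Coz(\Y)\to\Coz(\X)$ with
$\Fgt\circ\Phi=f^\natural\circ\Fgt$. If $\Phi$ lifts $f$ and $\Psi$ lifts
$g\colon\Y\to\Z$, let $\Phi*\Psi$ be the unique lift of $gf$ for which
$C_{f,g}\colon\Phi\Psi M\to(\Phi*\Psi)M$ is always a map of complexes. The product
$*$ is associative because $C$ is. By (H2), $\delta\colon1^\flat M\to M$ is an
isomorphism of complexes, so $1^\flat$ is a unit for $*$.

Proposition~\ref{compose}, (H2), and Propositions~\ref{basechange}
and~\ref{section} say, in their respective situations, that
\begin{equation}\label{e:relations}
\begin{aligned}
f^\dagger*g^\dagger&=(gf)^\dagger,\qquad& j^\flat*i^\flat&=(ij)^\flat,\\
h'^\dagger*i^\flat&=j^\flat*h^\dagger,& s^\flat*h^\dagger&=1^\flat .
\end{aligned}
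\end{equation}
Taking $s=h=1$ in the last equation gives $1^\dagger=1^\flat$.

These constructions are local on source and target. If $f_0\colon\U\to\V$ is a
restriction of $f$ to open subsets, then $(f^\natural M)|_\U=f_0^\natural(M|_\V)$,
compatibly with $C$ and $\delta$. By their definitions the same holds for
$(-)^\dagger$ on smooth maps and for $(-)^\flat$ on closed immersions. Hence it
holds for $i^\flat*h^\dagger$ when a factorization $hi$ is restricted to open
subsets.

\begin{prop}\label{independent}
If $h_1i_1=h_2i_2$ are factorizations of the same map, then
$i_1^\flat*h_1^\dagger=i_2^\flat*h_2^\dagger$.
\end{prop}

\begin{proof}
Write the factorizations as $\X\to\sP_1\to\Y$ and $\X\to\sP_2\to\Y$. The
assertion is local, so we may take all four formal schemes affine. Let
$h\colon\sP=\sP_1\times_\Y\sP_2\to\Y$ be the structure map, $\pi\colon\sP\to\sP_1$
the projection, and $k=(i_1,i_2)\colon\X\to\sP$. Form the square \eqref{e:square}
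for $\pi$ and $i_1$, with new sides $\pi'$ and $j$. Then $k=js$, where $s$ is a
section of the affine map $\pi'$, and so a closed immersion. By
\eqref{e:relations},
\[
k^\flat*h^\dagger=s^\flat*j^\flat*\pi^\dagger*h_1^\dagger
=s^\flat*\pi'^\dagger*i_1^\flat*h_1^\dagger=i_1^\flat*h_1^\dagger .
\]
Using the other projection instead gives
$k^\flat*h^\dagger=i_2^\flat*h_2^\dagger$.
\end{proof}

\subsection{General maps}
Let $f\colon\X\to\Y$ be in $\Fc$ and $M\in\Coz(\Y)$. On each open subset of $\X$
over which $f$ has a factorization $hi$, give $f^\natural M$ the differential of
$(i^\flat*h^\dagger)M$. These open sets cover $\X$ by Lemma~\ref{factor}, and the
differentials agree on overlaps by Proposition~\ref{independent}. They glue to a
lift $f^\sharp$, which is again local on source and target.

For smooth $f$ we have $f^\sharp=1^\flat*f^\dagger=f^\dagger$, and for a closed
immersion $f^\sharp=f^\flat*1^\dagger=f^\flat$. This is property (ii) of the Main
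Theorem, and it shows that $\delta\colon1^\sharp M\to M$ is a map of complexes.
Property (iii) is a case of locality.

For (i) it remains to prove that $f^\sharp*g^\sharp=(gf)^\sharp$ for any
$g\colon\Y\to\Z$. Working locally, choose a factorization
$\Y\xrightarrow{i}\sP\xrightarrow{h}\Z$ of $g$, and then a factorization
$\X\xrightarrow{k}\sQ\xrightarrow{\pi}\sP$ of $if$. Form the square
\eqref{e:square} for $\pi$ and $i$, with new sides $\pi'$ and $j$. Then $k=jk'$ and
$f=\pi'k'$, where $k'\colon\X\to\Y\times_\sP\sQ$ is a closed immersion because $k$
and $j$ are. By \eqref{e:relations},
\[
f^\sharp*g^\sharp=k'^\flat*\pi'^\dagger*i^\flat*h^\dagger
=k'^\flat*j^\flat*\pi^\dagger*h^\dagger=k^\flat*(h\pi)^\dagger=(gf)^\sharp .
\]

Thus $C$ and $\delta$ are isomorphisms of complexes for $(-)^\sharp$. They are
natural and satisfy the pseudofunctor identities, since this is so for the
underlying graded maps. Uniqueness was shown in \S\ref{s:outline}, so the Main
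Theorem is proved.\qed

\end{document}
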